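# A Convex Energy Functional for Strictly Localised Orbitals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear scaling methods that optimise strictly localised orbitals suffer from local minima and from nearly flat directions in the energy. We show that one explicit penalty makes the energy a convex function of the orbitals, for any Hamiltonian and any localisation regions, while keeping it an upper bound on the ground state energy. For every gapped Hamiltonian of finite range we also remove the superposition and redundancy ill conditioning. An accelerated gradient method then approaches the truncation error geometrically from any starting point, at a rate independent of system size and region radius. Above a size-independent radius the minimiser is unique, exponentially accurate and computable in $O(N)$ operations. The results are analytical, and no numerical tests are reported.

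## I. Introduction

Several linear scaling, or $O(N)$, codes describe the electrons by a few localised orbitals per atom and a kernel matrix, and minimise the energy with respect to both. Bowler, Bush and Gillan [1] set out this approach for CONQUEST, and ONETEP and BigDFT are built on the same principle [2]. Its attraction is a variational energy in a large basis, with no need to store the density matrix in that basis.

The difficult step is the variation of the orbitals. Ref. [1] distinguishes three causes of slow convergence. Length scale ill conditioning comes from the kinetic energy, and has effective remedies [3]. Superposition ill conditioning arises because mixing neighbouring orbitals barely changes the energy. Redundancy ill conditioning arises when there are more orbitals than occupied states. Ref. [1] gave no cure for the last two. Localisation also creates local minima in orbital functionals, which extra orbitals [4] alleviate but do not eliminate [5].

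Later work has brought practical improvements. Tsuchida [6] constrains each orbital to be orthogonal to small trial functions on the other centres; he finds no local minima numerically, but gives no general proof. Shi, Karaguesian and Khaliullin [7] discard the soft modes, at the price of a search that is no longer fully variational. Localised subspace iteration [8] alternates filtering with relocalisation. Lu and Thicke [9] prove that the orbital functional has no spurious local minima when no localisation is imposed. Formulations with a single minimum, or with convexity, are known when the variable is the whole density matrix in a fixed basis [10]. We know of no earlier variational functional of a few strictly localised orbitals with a guarantee of global, size-independent convergence.

Here we construct one. Its minimisers approximate projected trial functions, which are familiar from non-variational projection methods [11]. The algebra uses two known devices: the convexity of matrix fractional functions [12], and a completion of the square from control theory [13]. The nearest optimisation result we know is that of Wang and Kılınç-Karzan [14]. They convexify low-rank semidefinite programmes in a rectangular variable, but require part of the solution and an approximate dual solution in advance. We require only a positivity condition that can be arranged cell by cell.

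Section II defines the functional and proves its convexity. Section III treats the search for the ground state, and leads to the main result, Theorem 4. Limitations are discussed in Section IV and conclusions drawn in Section V. The longer estimates are in the appendices.

## II. A convex $O(N)$ functional

Let $H$ be a real symmetric Hamiltonian in an orthonormal basis of $M$ functions. We omit spin and measure energies from the Fermi level, which is taken as known. Let $P$ project onto the $m\ge1$ states of negative energy. A density matrix $\rho$ is *admissible* if $0\le\rho\le1$, and it then satisfies $\operatorname{Tr}H\rho\ge E_0=\operatorname{Tr}HP$. We say that $H$ has *gap* $\delta$ if it has no eigenvalue in $(-\delta,\delta)$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.

The $n$ orbitals are the columns of an $M\times n$ matrix $\phi$, with overlap $S=\phi^T\phi$. As in Ref. [1], $\rho=\phi K\phi^T$. Localisation restricts $\phi$ to a linear space $\mathcal V$, and $\Pi$ denotes the orthogonal projection onto $\mathcal V$.

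We fix another $M\times n$ matrix $\chi$, whose columns we call *anchors*, such that

$$B=H+\chi\chi^T\quad\text{satisfies}\quad 0<h\le B\le w. \tag{1}$$

The anchors need not approximate the occupied orbitals. They need only lift every occupied state above the Fermi level. Write $b=\|\chi\|^2$ and $A=\phi^TB\phi$. Choose $0<\tau\le h/4$ and put

$$p(z)=z+(2\sqrt\tau-\sqrt z)_+^2,$$

where $x_+=\max(x,0)$. The derivative $p'(z)=\min(1,\,2-2\sqrt{\tau/z})$ is nondecreasing. Thus $p$ is convex, and its minimum is $p(\tau)=2\tau$.

We use the *inverse* kernel $Z=K^{-1}$ as a variable, and define

$$\mathcal F(\phi,Z)=\operatorname{Tr}Z^{-1}A-2\operatorname{Tr}\chi^T\phi+\operatorname{Tr}p(Z),\qquad F(\phi)=\min_{Z>0,\ Z\ge S}\mathcal F(\phi,Z). \tag{2}$$

The constraint $Z\ge S$ says exactly that $\rho$ is admissible. Raising to $\tau$ all eigenvalues of $Z$ that lie below $\tau$ preserves the constraint and does not increase $\mathcal F$. Since also $p(z)\ge z$, the minimum is attained at some $Z\ge\tau$.

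The meaning of (2) appears on completing a square:

$$\mathcal F=\operatorname{Tr}H\rho+\|D\|_F^2+\operatorname{Tr}(2\sqrt\tau-\sqrt Z)_+^2,\qquad D=(\chi^T\phi-Z)Z^{-1/2}. \tag{3}$$

So $\mathcal F$ is the usual band energy plus a nonnegative penalty that does not involve $H$. The penalty selects among the many sets of orbitals that represent one density matrix.

**Theorem 1.**

(a) *$F$ is convex and attains its minimum on every $\mathcal V$. Every local minimum on $\mathcal V$ is therefore global.*

(b) *$F(\phi)\ge\operatorname{Tr}H\rho\ge E_0$, where $\rho$ is formed with a minimising $Z$.*

(c) *Every admissible $\gamma$ satisfies $F(\gamma\chi)\le\operatorname{Tr}H\gamma+2\tau n$. Moreover $n\ge m$, and $F(P\chi)\le E_0+2\tau(n-m)$.*

(d) *If $H$ has gap $\delta$ and $q=1+b/\delta$, then for all $\phi$*

$$F(\phi)-E_0\ge q^{-1}\|\phi-P\chi\|_F^2. \tag{4}$$

*Proof.* (a) Because $B\ge0$,

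$$\operatorname{Tr}Z^{-1}\phi^TB\phi=\max_X\left[2\operatorname{Tr}X^TB\phi-\operatorname{Tr}ZX^TBX\right].$$

This is a maximum of linear functions of $(\phi,Z)$, so it is jointly convex. The trace of the convex function $p$ is convex. The constraint is convex, since it says that $\|\phi v\|^2\le v^TZv$ for all $v$. Minimising over $Z$ preserves convexity. The minimum over $\mathcal V$ exists because

$$F(\phi)\ge\|\phi-\chi\|_F^2-\|\chi\|_F^2. \tag{5}$$

(b) This follows from (3).

(c) Put $\phi=\gamma\chi$ and $G=\chi^T\gamma\chi$. Obtain $Z$ from $G$ by raising its eigenvalues to at least $\tau$. Then $S\le G\le Z$. The inequality $G\le Z$ gives $\gamma^{1/2}\chi Z^{-1}\chi^T\gamma^{1/2}\le1$, and hence $\rho\le\gamma$. Consequently

$$\operatorname{Tr}Z^{-1}A=\operatorname{Tr}B\rho\le\operatorname{Tr}H\gamma+\operatorname{Tr}G.$$

Also $\operatorname{Tr}\chi^T\phi=\operatorname{Tr}G$. If $k$ eigenvalues of $G$ lie below $4\tau$, then $\operatorname{Tr}p(Z)\le\operatorname{Tr}G+2\tau k$. Thus $F(\gamma\chi)\le\operatorname{Tr}H\gamma+2\tau k$. For $\gamma=P$,

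$$P\chi\chi^TP=PBP-PHP\ge hP+|H|P. \tag{6}$$

So $G$ has $m$ eigenvalues at least $h\ge4\tau$, the others vanish, and $k=n-m$.

(d) Using $\rho^2\le\rho$,

$$\operatorname{Tr}H\rho-E_0\ge\delta\operatorname{Tr}\left[(1-P)\rho+P(1-\rho)\right]\ge\delta\|\rho-P\|_F^2. \tag{7}$$

Next, $\rho\chi-\phi=\phi Z^{-1/2}D^T$ and $\|\phi Z^{-1/2}\|\le1$. Therefore

$$\|\phi-P\chi\|_F\le\|D\|_F+\sqrt b\,\|\rho-P\|_F.$$

The Cauchy–Schwarz inequality, (3) and (7) give (4). ∎

### A. A specific choice of anchors

Give each basis function and each orbital a position in $d$ dimensions, possibly in a periodic cell. We call the system *local* if each unit ball contains at most $\nu$ positions, and the entries of $H$ and $\chi$ vanish between positions more than $r_0$ apart. We measure its size by $N=M+n$. The space $\mathcal V_R$ consists of orbitals that vanish beyond distance $R$ from their own positions.

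Below, $C$, $c$ and $R_0$ denote positive constants depending only on $d,\nu,r_0,h,w,b$ and, where a gap is assumed, $\delta$. They do not depend on $N$ or $R$.

Local anchors exist for every bounded $H$ of finite range. Divide the basis into cells $\Omega$ of bounded size. Let $H_\Omega$ be the block of $H$ on $\Omega$, with each diagonal entry $H_{xx}$ lowered by $\sum_{y\notin\Omega}|H_{xy}|$. The difference $H-\bigoplus H_\Omega$ is diagonally dominant with nonnegative diagonal, and hence is positive semidefinite.

For each normalised eigenvector $u$ of $H_\Omega$ with eigenvalue $e<h$, take the anchor $\sqrt{h-e}\,u$. Then

$$B\ge\bigoplus_\Omega H_\Omega+\chi\chi^T\ge h.$$

The construction costs $O(N)$, and $b$ and $w$ are bounded independently of $N$.

It also needs few orbitals. For a nearest-neighbour finite-difference Laplacian with a bounded potential, $H_\Omega$ is the Neumann Hamiltonian of the cell. The number of anchors in a cubic cell of fixed physical size therefore stays bounded as the grid is refined.

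## III. Reaching the ground state

We keep the nested structure of Ref. [1], with the kernel optimised inside and the orbitals outside. The Hamiltonian is fixed until Section III E.

### A. Kernel minimisation and the gradient

The inner problem in (2) is convex and involves only $n\times n$ matrices. It has the explicit solution $Z=S$ whenever

$$S\ge4\tau\quad\text{and}\quad A\le S^2. \tag{8}$$

Indeed, its derivative at $Z=S$ is then $1-S^{-1}AS^{-1}\ge0$, and all feasible displacements are positive semidefinite. In this region $\rho$ is exactly idempotent, and

$$F(\phi)=\operatorname{Tr}S^{-1}A+\|\phi-\chi\|_F^2-\|\chi\|_F^2. \tag{9}$$

The curvature of $F$ is bounded both inside and outside this region, as we prove in Appendix A.

**Theorem 2.** *$F$ is differentiable everywhere. With a minimising $Z\ge\tau$,*

$$\nabla F=2\left[(1-\rho)B\phi K+\phi\,p'(Z)-\chi\right]. \tag{10}$$

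*This gradient is Lipschitz in the Frobenius norm, with constant $\Lambda=4w/\tau$.*

We can therefore apply Nesterov's accelerated gradient method on $\mathcal V$, using $\Pi\nabla F$. Its standard guarantee [15] is as follows. For a convex function with $\Lambda$-Lipschitz gradient and a minimiser $\psi$, the iterate after $k$ steps from $\phi_0$ obeys

$$F(\phi_k)-F(\psi)\le\frac{2\Lambda\|\phi_0-\psi\|_F^2}{(k+1)^2}. \tag{11}$$

### B. Removing superposition ill conditioning

We first suppose that there is one orbital per occupied state. Section III C removes this restriction.

**Theorem 3.** *Let $H$ have gap $\delta$, let $n=m$, and take $\tau=h/4$, so that $\Lambda=16w/h$. Write $\Delta_{\mathcal V}=\min_{\mathcal V}F-E_0$.*

(a) *For any $\mathcal V$, the truncation error is quadratic in the discarded tails:*

$$q^{-1}\|(1-\Pi)P\chi\|_F^2\le\Delta_{\mathcal V}\le\tfrac12\Lambda\|(1-\Pi)P\chi\|_F^2.$$

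(b) *Start anywhere in $\mathcal V$, and restart the accelerated method every $\lceil\sqrt{32\Lambda q}\,\rceil$ steps. After $j$ cycles,*

$$F(\phi)-E_0\le\tfrac43\Delta_{\mathcal V}+4^{-j}\left[F(\phi_{\rm start})-E_0\right].$$

(c) *Suppose the system is local and $R\ge R_0$. Then $\Delta_{\mathcal V_R}\le Cne^{-cR}$, and the minimiser on $\mathcal V_R$ is unique and satisfies (8). The Hessian on $\mathcal V_R$ at this minimiser has all its eigenvalues in $[1/q,\Lambda]$. For $0<\varepsilon<1$, the minimiser can be computed with error at most $\varepsilon$ in every orbital in*

$$O\!\left(NR^{2d}\log^{2d+2}(R/\varepsilon)\right)$$

*arithmetic operations.*

*Proof.* (a) By Theorem 1, $P\chi$ minimises $F$ without constraints, with value $E_0$. Theorem 2 then gives

$$F(\phi)-E_0\le\tfrac12\Lambda\|\phi-P\chi\|_F^2. \tag{12}$$

Minimise (4) and (12) over $\mathcal V$.

(b) Suppose a cycle starts with excess energy $\Delta\ge\Delta_{\mathcal V}$. Applying (4) to the starting point and to $\psi$ gives $\|\phi_0-\psi\|_F^2\le4q\Delta$. By (11), the cycle ends with excess at most $\Delta_{\mathcal V}+\Delta/4$. Iterate this inequality.

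Part (c) is proved in Appendix B. ∎

### C. Removing redundancy ill conditioning

The anchors of Section II A will usually have $n>m$. Theorem 1 then leaves an error of up to $2\tau(n-m)$, and reducing $\tau$ increases $\Lambda$. We avoid this conflict by giving the surplus orbitals fictitious states to occupy.

Adjoining a complementary system is a familiar idea in topological band theory. Here the added system must have finite range and exactly $n-m$ occupied states, and must preserve (1). We build it from the Birman–Schwinger matrix $T=\chi^TB^{-1}\chi$.

**Theorem 4.** *Let the system be local, with gap $\delta$ and any number of anchors. In $O(N)$ operations one can construct an $n\times n$ matrix $J$, of range at most $C$, such that*

$$\hat H=\begin{pmatrix}H&0\\0&J\end{pmatrix},\qquad\hat\chi=\begin{pmatrix}\chi\\\sqrt b\,I\end{pmatrix}$$

*satisfy all the hypotheses of Theorem 3, with*

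$$\hat\delta=\frac\delta4,\qquad\hat b=2b,\qquad\hat h=\frac{\delta h^2}{24b^2},\qquad\hat w=w+\frac{2b^2}h.$$

*Thus the convex functional $\hat F$ of this pair has all three properties in Theorem 3. If $\phi$ is the upper block of $\hat\phi$, then $\rho=\phi K\phi^T$ is admissible, and*

$$\delta\|\rho-P\|_F^2\le\operatorname{Tr}H\rho-E_0\le\hat F(\hat\phi)-\hat E_0. \tag{13}$$

*Proof.* The nonzero eigenvalues of $T$ are those of

$$B^{-1/2}\chi\chi^TB^{-1/2}=1-B^{-1/2}HB^{-1/2}.$$

By Sylvester's law of inertia, exactly $m$ of them exceed 1.

They also stay away from 1. Let $Tv=tv$ with $t>0$ and $\|v\|=1$, and put $u=B^{-1}\chi v$. Then $\chi^Tu=tv$ and $Hu=(1-t)\chi v$, so

$$|1-t|\sqrt b\ge\|Hu\|\ge\delta\|u\|\ge\delta t/\sqrt b.$$

It follows that $|1-t|\ge1/q$. By (6), $b\ge h+\delta$, and so $b/q\ge\delta/2$.

Take the least $k$ with $(b/h)(1-h/w)^k\le1/(4q)$, and set

$$\tilde T=\frac1w\sum_{j<k}\chi^T(1-B/w)^j\chi+\frac1{2q},\qquad J=b(\tilde T-1).$$

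Place the $n$ new basis functions at the orbital positions. Then $J$ has range at most $2kr_0$. The remainder of the geometric series gives

$$\frac1{4q}\le\tilde T-T\le\frac1{2q}.$$

Hence $J$ has exactly $n-m$ negative eigenvalues, and gap $b/(2q)\ge\delta/4$. So $\hat H$ has exactly $n$ occupied states.

It remains to check (1) for

$$\hat B=\hat H+\hat\chi\hat\chi^T=\begin{pmatrix}B&\sqrt b\,\chi\\\sqrt b\,\chi^T&b\tilde T\end{pmatrix}.$$

For a vector $(u,y)$, put $u'=u+\sqrt b\,B^{-1}\chi y$. The quadratic form of $\hat B$ is

$$u'^TBu'+b\,y^T(\tilde T-T)y\ge h\|u'\|^2+\tfrac18\delta\|y\|^2.$$

Since $\|u\|^2+\|y\|^2\le2\|u'\|^2+3(b/h)^2\|y\|^2$, we obtain $\hat B\ge\hat h$. The norm of a positive block matrix is at most the sum of the norms of its diagonal blocks, which gives $\hat B\le\hat w$.

Finally, both diagonal blocks of the enlarged density matrix are admissible. Each therefore contributes a nonnegative excess energy, and (13) follows from Theorem 1(b) and (7). ∎

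Together with Section II A, this covers every bounded, gapped Hamiltonian of finite range. Neither periodicity nor the existence of localised Wannier functions is assumed.

### D. Systems without a gap

Theorems 1(a–c) and 2 apply to metals. If $\gamma$ is admissible and has range $R_c$, then $\gamma\chi\in\mathcal V_R$ for $R\ge R_c+r_0$. Let $E(R_c)$ be the lowest energy of any such $\gamma$. Then

$$E_0\le\min_{\mathcal V_R}F\le E(R_c)+2\tau n. \tag{14}$$

Up to the last term, the convex problem thus does at least as well as the *global* minimum over all admissible density matrices of range $R_c$. These include the admissible matrices of that range in the scheme of Ref. [1], with any number of orbitals.

By (5) and $F(0)=2\tau n$, a minimiser satisfies $\|\psi-\chi\|_F^2\le(b+2\tau)n$. For $0<\varepsilon\le h$, take $\tau=\varepsilon/4$ and start from $\chi$. Equations (11) and (14) give $F\le E(R_c)+\varepsilon n$ after $\lceil8\sqrt{w(b+\varepsilon)}/\varepsilon\rceil$ steps, whatever the values of $N$ and $R$.

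Appendix C shows that the minimum in (14) can also be found to within $\varepsilon n$ in $N(R/\varepsilon)^{O(1)}$ arithmetic operations.

### E. Self-consistency

Let $\mathcal E(\rho)$ be a continuously differentiable energy, including the chemical potential term. Define $\mathcal G(\phi,Z)$ by replacing $\operatorname{Tr}H\rho$ with $\mathcal E(\rho)$ in (3).

**Proposition 5.** *Let $(\phi,Z)$ be a local minimum of $\mathcal G$ subject to $\phi\in\mathcal V$, $Z>0$ and $Z\ge S$. Suppose that its Hamiltonian $H=\nabla\mathcal E(\rho)$ satisfies $H+\chi\chi^T\ge0$. Then $(\phi,Z)$ globally minimises $\mathcal F$ for this $H$. If $\mathcal E$ is convex, as in Hartree theory, it also globally minimises $\mathcal G$.*

*Proof.* The first derivatives of $\mathcal F$ and $\mathcal G$ agree at $(\phi,Z)$, and are nonnegative along every feasible segment. The proof of Theorem 1(a) shows that $\mathcal F$ is jointly convex, which gives the first claim. If $\mathcal E$ is convex, any other feasible point satisfies $\mathcal G'-\mathcal G\ge\mathcal F'-\mathcal F\ge0$. ∎

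## IV. Future directions

### A. Accuracy at a given radius

The penalty is nonnegative. For the same regions and number of orbitals, our minimum may therefore lie above the global minimum of the unpenalised energy. Theorem 3(a) identifies the relevant quantity as the tail of $P\chi$. Finding anchors that shorten this tail, and estimating $R_0$ for real materials, calls for numerical work.

### B. The cost of an iteration

Theorem 3(b) counts gradient evaluations. Outside the region (8), each needs the solution of a convex kernel problem, and we have not bounded that cost linearly in $N$. The operation count in Theorem 3(c) uses an explicit starting point from which all iterates satisfy (8).

The constants also depend on $w$, which grows as the basis is refined. We have not analysed the combination of this functional with kinetic energy preconditioning [3].

### C. Exchange and correlation

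For a nonconvex density functional, Proposition 5 shows that a local minimum passing the positivity test is optimal for its own Hamiltonian. It does not exclude several self-consistent solutions, and it gives no rate for the self-consistency loop.

## V. Conclusions

The search over strictly localised orbitals can be posed as a convex problem without losing the variational bound. It suffices to use the inverse kernel as a variable and to tie the orbitals to anchors satisfying (1). For insulators, a finite-range auxiliary system makes the formulation exact in the absence of truncation, whatever the number of anchors. The superposition and redundancy ill conditioning identified in Ref. [1] are then absent: the condition number at the minimum is bounded independently of system size and region radius, and the global minimiser can be found with linear effort.

## Appendix A: The curvature bound

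We prove Theorem 2. Fix $\phi$, a minimising $Z\ge\tau$, and a direction $\eta\ne0$. Put

$$\Phi_s=\begin{pmatrix}\phi+s\eta\\(Z-S)^{1/2}\end{pmatrix},\qquad Z_s=\Phi_s^T\Phi_s,\qquad B'=B\oplus0.$$

For small $s$, $Z_s$ is feasible for $\phi+s\eta$. Thus $f(s)=\mathcal F(\phi+s\eta,Z_s)$ lies above $F(\phi+s\eta)$, with equality at $s=0$.

Let $P_s$ project onto the range of $\Phi_s$, and let $\mathcal Y=\{Y:Y^TY\ge4\tau\}$. A nearest point of $\mathcal Y$ in Frobenius distance is obtained by raising all singular values to at least $2\sqrt\tau$. Hence

$$f(s)=\operatorname{Tr}B'P_s+\|\Phi_s\|_F^2+\operatorname{dist}(\Phi_s,\mathcal Y)^2-2\operatorname{Tr}\chi^T(\phi+s\eta).$$

Bound the distance from above using a point of $\mathcal Y$ nearest to $\Phi_0$. The second and third terms then each have second-order coefficient $\|\eta\|_F^2$.

For the first term, $U=\Phi_0Z^{-1/2}$ has orthonormal columns. Decompose

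$$\begin{pmatrix}\eta\\0\end{pmatrix}Z^{-1/2}=Ua+X,\qquad U^TX=0,$$

so that $\|a\|_F^2+\|X\|_F^2\le\|\eta\|_F^2/\tau$. The range of $\Phi_s$ is that of $U+X_s$, where $X_s=sX(1+sa)^{-1}$. Therefore

$$\operatorname{Tr}B'P_s=\operatorname{Tr}\left[(1+X_s^TX_s)^{-1}(U+X_s)^TB'(U+X_s)\right].$$

Its coefficient of $s^2$ is

$$\operatorname{Tr}X^TB'X-\operatorname{Tr}(X^TX\,U^TB'U)-2\operatorname{Tr}U^TB'Xa.$$

The middle contribution is nonpositive, and

$$\|U^TB'X\|_F=\|U^T(B'-w/2)X\|_F\le\tfrac12w\|X\|_F.$$

The coefficient is thus at most

$$w\|X\|_F^2+w\|X\|_F\|a\|_F\le\frac{5w}{4\tau}\|\eta\|_F^2.$$

Direct differentiation gives $f'(0)=\operatorname{Tr}g^T\eta$, where $g$ is the right side of (10). We have shown that

$$F(\phi+s\eta)\le F(\phi)+s\operatorname{Tr}g^T\eta+s^2\left(\frac{5w}{4\tau}+2\right)\|\eta\|_F^2+O(s^3). \tag{A1}$$

Since $F$ is convex, (A1) makes $g$ its only subgradient, and hence its gradient.

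The bracket in (A1) is strictly less than $\Lambda/2$, because $\tau\le w/4$. So on any line, $F-\frac12\Lambda\|\cdot\|_F^2$ has no local minimum, even after an affine function is subtracted. It therefore lies above its chords and is concave. A differentiable convex function with this property has a $\Lambda$-Lipschitz gradient [16]. ∎

## Appendix B: The minimiser at fixed radius

We prove Theorem 3(c). Frobenius errors grow with $N$, so we need estimates for individual orbitals.

**The starting point.** Write $\phi_*=P\chi$, $W=\max(w,b)\ge\|H\|$ and $j=\lfloor R/(2r_0)\rfloor$. Following the usual polynomial argument for decay [17], put

$$\phi_0=\frac12\left[1-\frac HW\sum_{i<j}\binom{2i}i4^{-i}\left(1-\frac{H^2}{W^2}\right)^i\right]\chi.$$

The infinite series would give $P\chi$. Its coefficients are at most 1, and $\|1-H^2/W^2\|\le1-\delta^2/W^2$. Hence $\phi_0\in\mathcal V_R$ and $\|\phi_0-\phi_*\|\le Ce^{-cR}$. The energy bound follows from (12).

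**The Hessian.** At $\phi_*$, (6) gives $S\ge h+\delta$, and

$$A=S^2+\chi^TPHP\chi\le S^2-\delta S.$$

So (8) holds in an operator-norm ball about $\phi_*$ whose radius is independent of $N$. In this ball

$$\nabla F=2\left[B\phi K-\phi K\phi^TB\phi K+\phi-\chi\right],\qquad K=S^{-1}. \tag{B1}$$

Write the derivative of (B1) as $\mathcal H[\phi,K]$. It is a fixed finite sum of maps $\eta\mapsto X\eta Y$ and $\eta\mapsto X\eta^TY$, where $X$ and $Y$ are products of $B$, $\phi$, $\phi^T$ and $K$. For bounded arguments, it follows that

$$\|(\mathcal H[\phi,K]-\mathcal H[\phi',K'])\eta\|\le C\left(\|\phi-\phi'\|+\|K-K'\|\right)\|\eta\|. \tag{B2}$$

The same holds with Frobenius norms on $\eta$ and on the left side. By (4) and (12), the Hessian at $\phi_*$ has spectrum in $[2/q,\Lambda]$.

**A norm adapted to the iteration.** Let $K_0$ be the geometric series for $(\phi_0^T\phi_0)^{-1}$, truncated after $\lceil R\rceil$ terms. Its error is at most $Ce^{-cR}$ and its range is at most $CR^2$. On $\mathcal V_R$ define

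$$\mathcal M=\Pi\left(1-\mathcal H[\phi_0,K_0]/\Lambda\right),\qquad\theta=\sqrt{1-1/(q\Lambda)}.$$

For large $R$, (B2) shows that $\|\mathcal M\eta\|_F\le\theta^2\|\eta\|_F$.

Let $|\eta|_\infty$ be the largest Euclidean norm of a column of $\eta$. Each column of $\mathcal M^k\eta$ depends on at most $C(1+kR^2)^d$ columns of $\eta$. Applying the Frobenius bound to those columns gives

$$|\mathcal M^k\eta|_\infty\le C(1+kR^2)^{d/2}\theta^{2k}|\eta|_\infty\le CR^d\theta^k|\eta|_\infty.$$

The norm $|\eta|_*=\sup_{k\ge0}\theta^{-k}|\mathcal M^k\eta|_\infty$ therefore satisfies

$$|\eta|_\infty\le|\eta|_*\le CR^d|\eta|_\infty,\qquad|\mathcal M\eta|_*\le\theta|\eta|_*.$$

Each row of $\eta\in\mathcal V_R$ has at most $CR^d$ nonzero entries, so the Cauchy–Schwarz inequality gives $\|\eta\|\le CR^{d/2}|\eta|_\infty$. Also $|\Pi\xi|_\infty\le\|\xi\|$ for every matrix $\xi$.

**The fixed point.** Consider $\mathcal T(\phi)=\phi-\Pi\nabla F(\phi)/\Lambda$ on the ball $|\phi-\phi_0|_*\le R^{-3d}$ in $\mathcal V_R$. There $\|\phi-\phi_0\|\le CR^{-5d/2}$, so (B1) applies for large $R$. By (B2) and the norm comparisons,

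$$|(\mathcal T'(\phi)-\mathcal M)\eta|_*\le CR^{3d/2}\left(R^{-5d/2}+e^{-cR}\right)|\eta|_*.$$

Since $\nabla F(\phi_*)=0$, we also have $|\mathcal T(\phi_0)-\phi_0|_*\le CR^de^{-cR}$.

Choose $R_0$ so that, for $R\ge R_0$, $\mathcal T$ contracts by the factor $(1+\theta)/2$ and moves the centre by at most $(1-\theta)R^{-3d}/4$. This choice does not involve $N$. Then $\mathcal T$ maps the ball into itself. Its fixed point $\psi$ satisfies $\|\psi-\phi_*\|\le Ce^{-cR}$, after reducing $c$.

Since $\Pi\nabla F(\psi)=0$, convexity makes $\psi$ a global minimiser on $\mathcal V_R$. By (B2), its Hessian is at least $2/q-Ce^{-cR}\ge1/q$ for large $R_0$. By Theorem 2 it is at most $\Lambda$. A convex function with a positive definite Hessian at one minimiser has no other minimiser.

**The cost.** Iterate $\mathcal T$ from $\phi_0$. In (B1), replace $K$ by a geometric series with error at most $c\varepsilon R^{-4d}$. This takes $O(\log(R/\varepsilon))$ terms, because $S$ is uniformly well conditioned.

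For small enough $c$, each step is perturbed by at most $(1-\theta)\varepsilon R^{-3d}/4$ in $|\cdot|_*$. The iterates remain in the ball, and $O(1+\log(1/\varepsilon))$ steps give $|\phi-\psi|_\infty\le\varepsilon$.

There are $O(\log^2(R/\varepsilon))$ matrix products in all. Each involves matrices of range $O(R\log(R/\varepsilon))$, and so costs $O(N[R\log(R/\varepsilon)]^{2d})$. Forming $\phi_0$ costs $O(NR^{d+1})$. ∎

## Appendix C: Linear cost without a gap

Take $R\ge r_0$, and cut space into boxes of side $\ell$. Set aside the orbitals whose positions lie within $R+r_0$ of a face. By the pigeonhole principle, the grid of boxes can be shifted so that their number $n'$ is at most $CnR/\ell$. Let $I_j$ label the remaining orbitals in box $j$, and let $I=\bigcup_jI_j$. Both $S$ and $A$ vanish between different sets $I_j$.

The Schur complement formula gives $Z^{-1}\ge(Z_{II})^{-1}\oplus0$. It also shows that a diagonal block of an inverse dominates the inverse of that block. Therefore

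$$\operatorname{Tr}Z^{-1}A\ge\sum_j\operatorname{Tr}(Z_{I_jI_j})^{-1}A_{I_jI_j}.$$

Deleting off-diagonal blocks of $Z$ cannot increase $\operatorname{Tr}p(Z)$, by convexity. Each orbital $a$ that was set aside contributes

$$p(Z_{aa})-2\chi_a^T\phi_a\ge\|\phi_a\|^2-2\chi_a^T\phi_a\ge-b.$$

Let $F_j$ be the functional (2) for the columns in $I_j$, with the same $B$. We have shown that $F\ge\sum_jF_j-bn'$.

Conversely, set the other orbitals to zero and take $Z$ block diagonal. This gives $F\le\sum_jF_j+2\tau n'$. Minimising the boxes separately thus finds the global minimum to within $(b+2\tau)n'$.

Choose $\ell=CR/\varepsilon$ to make this at most $\varepsilon n/2$. Each box is an explicit convex problem in $(\phi,Z)$ with $(R/\varepsilon)^{O(1)}$ variables. We may impose $Z\ge\tau$, and (5) together with $p(z)\ge z$ bounds its sublevel sets. The ellipsoid method solves such a problem in a number of operations polynomial in the dimension and in the logarithms of the bounds and inverse accuracy [18]. For $\tau=\varepsilon/4$, the total is $N(R/\varepsilon)^{O(1)}$. ∎

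## References

[1] D. R. Bowler, I. J. Bush and M. J. Gillan, *Practical methods for ab initio calculations on thousands of atoms*, arXiv:cond-mat/9902343.

[2] C.-K. Skylaris, P. D. Haynes, A. A. Mostofi and M. C. Payne, J. Chem. Phys. **122**, 084119 (2005); S. Mohr *et al.*, Phys. Chem. Chem. Phys. **17**, 31360 (2015).

[3] D. R. Bowler and M. J. Gillan, Comput. Phys. Commun. **112**, 103 (1998); A. A. Mostofi, P. D. Haynes, C.-K. Skylaris and M. C. Payne, J. Chem. Phys. **119**, 8842 (2003).

[4] J. Kim, F. Mauri and G. Galli, Phys. Rev. B **52**, 1640 (1995).

[5] S. Goedecker, Rev. Mod. Phys. **71**, 1085 (1999).

[6] E. Tsuchida, *Augmented orbital minimization method for linear scaling electronic structure calculations*, arXiv:cond-mat/0608024.

[7] Y. Shi, J. Karaguesian and R. Z. Khaliullin, *Robust linear-scaling optimization of compact localized orbitals in density functional theory*, arXiv:2004.05901.

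[8] C. J. García-Cervera, J. Lu, Y. Xuan and W. E, Phys. Rev. B **79**, 115110 (2009).

[9] J. Lu and K. Thicke, *Orbital minimization method with $\ell^1$ regularization*, arXiv:1605.01036, Theorem 2.

[10] X.-P. Li, R. W. Nunes and D. Vanderbilt, Phys. Rev. B **47**, 10891 (1993); R. Lai, J. Lu and S. Osher, Commun. Math. Sci. **13**, 2097 (2015).

[11] S. Goedecker, J. Comput. Phys. **118**, 261 (1995); U. Stephan and D. A. Drabold, Phys. Rev. B **57**, 6391 (1998).

[12] See, for example, A. Argyriou, T. Evgeniou and M. Pontil, Mach. Learn. **73**, 243 (2008).

[13] M. C. de Oliveira, J. Bernussou and J. C. Geromel, Systems Control Lett. **37**, 261 (1999).

[14] A. L. Wang and F. Kılınç-Karzan, *Accelerated first-order methods for a class of semidefinite programs*, arXiv:2206.00224.

[15] A. Beck and M. Teboulle, SIAM J. Imaging Sci. **2**, 183 (2009), Theorem 4.4. For restarts under quadratic growth, see I. Necoara, Yu. Nesterov and F. Glineur, Math. Program. **175**, 69 (2019).

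[16] Yu. Nesterov, *Introductory Lectures on Convex Optimization* (Kluwer, 2004), Theorem 2.1.5.

[17] M. Benzi, P. Boito and N. Razouk, SIAM Rev. **55**, 3 (2013).

[18] M. Grötschel, L. Lovász and A. Schrijver, *Geometric Algorithms and Combinatorial Optimization* (Springer, 1988).
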